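\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Delaunay triangulations from sampling density alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boissonnat, Dyer, Ghosh and Martynchuk showed that, in dimension three and higher, the Delaunay complex of a dense generic sample of a Riemannian manifold need not be a triangulation. We ask whether another notion of distance can do better. We construct on every closed Riemannian manifold an explicit asymmetric distance function, within a constant factor of the geodesic distance, for which every sufficiently dense generic sample has a Delaunay triangulation. No separation of the points is required, and the construction works on every compact connected polyhedron. We then show that such a function can rarely be smooth. In dimension three and higher, a smooth nondegenerate distance function has this property if and only if its small balls are locally those of a Bregman divergence. This constrains the topology: among closed simply connected manifolds, only the standard sphere admits one.
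\end{abstract}

\section{Distance functions and Delaunay triangulations}

Let $(\M,d)$ be a compact metric space. By a \emph{distance function} on $\M$ we mean a continuous function $\delta\colon\M\times\M\to[0,\infty)$ that vanishes exactly on the diagonal. It need not be symmetric. The \emph{ball} with centre $x$ and radius $r$ is $\{p\mid\delta(x,p)<r\}$, and the corresponding \emph{sphere} is $\{p\mid\delta(x,p)=r\}$.

A \emph{sample} is a finite set $P\subset\M$. It is \emph{$\epsilon$-dense} if $d(x,P)<\epsilon$ for every $x\in\M$. Each $p\in P$ has a \emph{Voronoi cell}
\[
  \Vor(p)=\{x\in\M\mid\delta(x,p)\le\delta(x,q)\text{ for all }q\in P\},
\]
and the \emph{Delaunay complex} $\Del_\delta(P)$ is the nerve of these cells. Equivalently, its simplices are the subsets of $P$ that lie on the sphere of a ball containing no sample point. It \emph{triangulates} $\M$ if $|\Del_\delta(P)|$ is homeomorphic to $\M$.

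We say that $\delta$ has the \emph{Delaunay property} if there is an $\epsilon>0$ such that every $\epsilon$-dense sample has arbitrarily small perturbations whose Delaunay complexes triangulate $\M$.

The model is Delaunay's theorem for Euclidean space~\cite{Del34}. It extends, by lifting the sample to a convex hypersurface, to spaces of constant curvature and to Bregman divergences~\cite{BNN10}. On surfaces, density suffices both for the geodesic distance~\cite{Lei99,DZM08} and for the distance inherited from $\R^3$; see~\cite{She26,Kho26} for recent sampling bounds. The corresponding statements in all dimensions were asserted by Leibon and Letscher~\cite{LL00} and by Cairns~\cite{Cai61}. Boissonnat, Dyer, Ghosh and Martynchuk~\cite{BDGM18} refuted both, using a configuration that exists at every scale and survives perturbation.

The known remedies act on the sample. One starts with well separated points, and then assigns weights to them~\cite{CDR05} or moves them by a definite fraction of their spacing~\cite{BDG18}. The other possibility, raised in the discussion in~\cite{BDGM18}, is to change the distance. The authors expected that every anisotropic construction based on empty spheres would meet the same obstruction in dimension $m>2$, except when the spheres through $m$ points always share a whole $(m-2)$-sphere.

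Here we show that the outcome depends on smoothness. Every compact connected polyhedron, and so every closed connected smooth manifold, carries a Lipschitz distance function with the Delaunay property (Theorem~\ref{thm:exist}). On a Riemannian manifold it is comparable to the geodesic distance, and all generic samples beyond a fixed density are triangulated, however unevenly they are spaced (Corollary~\ref{cor:riem}). To our knowledge this is the first empty-ball rule with such a guarantee on arbitrary manifolds.

For smooth distance functions we confirm the expectation of~\cite{BDGM18} and identify the exceptions: locally, they all come from the classical lifting (Theorem~\ref{thm:rigid}). The obstruction then becomes topological. On $\Sph^2\times\Sph^2$, on $\mathbb{CP}^2$, or on an exotic sphere, no Riemannian or Finsler metric, no embedding in a Euclidean space, and no smooth nondegenerate divergence has the Delaunay property.

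\section{A qualitative picture}

This section explains the two mechanisms and where the ideas come from. The proofs do not depend on it.

The spheres through $m$ points of an $m$-manifold form a one-parameter family. In Euclidean space any further point either stays on all of these spheres or crosses them at most once. If a point can enter the moving ball and then leave it, we can arrange that the $m$ points belong to three Delaunay $m$-simplices. This is the picture in~\cite[\S2]{BDGM18}; multiple circumspheres for convex distance functions were found earlier by Icking et al.~\cite{IKLM95}.

When $\delta$ is smooth, forbidding this behaviour is an overdetermined system of differential equations. It forces these families to be the straight lines of a flat projective structure on the space of balls. Our argument belongs to the geometry of paths of Weyl~\cite{Wey21} and Douglas~\cite{Dou28}. An analogue in incidence geometry is Kahn's theorem that inversive planes satisfying the bundle theorem come from ovoids~\cite{Kah80}.

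Without smoothness there is another source of examples. On the hyperplane $\sum x_v=0$ in $\R^{m+1}$, the distance function whose balls are homothetic simplices is
\[
  \max_v\,(p_v-c_v)=\lim_{T\to\infty}\frac1T\log\sum_v e^{Tp_v}e^{-Tc_v}.
\]
The sum is linear in the variables $e^{-Tc_v}$, so the Voronoi diagram is a limit of boundaries of convex polyhedra. This exponentiation is familiar from the theory of Scarf complexes~\cite{BHS94,BPS98}, and was applied to Voronoi diagrams by Com\u{a}neci and Joswig~\cite{CJ23}. For generic points and large $T$, each determinant that governs the polyhedron has the sign of its largest term, a standard principle of tropical convexity~\cite{ABGJ15}.

Thus the combinatorics survives when the coefficients are multiplied by arbitrary bounded positive factors. We use this tolerance to join the simplices of a triangulation of $\M$, although their linear structures do not fit together. The space of balls will be a nonconvex union of orthants. A midpoint of two balls may fall outside it, but only by bounded factors, so it can be brought back. This makes each Voronoi face of the polyhedral model a cone, and that suffices for a triangulation. The plain simplex distance would produce ties on open sets; we avoid them by allowing coefficients of both signs.

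\section{A distance function with no obstruction}

Let $K$ be a finite connected simplicial complex of dimension $m\ge1$ with vertex set $V$. Write $\norm{\cdot}$ for the maximum norm on $\R^V$, and $x_+=\max(x,0)$. Let $C\subset\R^V$ be the cone of nonnegative vectors whose support is empty or a simplex of $K$. Put
\[
  \eta=\frac1{8(m+1)},\qquad L(w)=1+\eta\sum_v w_v,\qquad
  \M=\{p\in C\mid\norm p=L(p)\}.
\]
On $C$ we have $1\le L(w)\le1+\norm w/8$. Every ray of $C$ therefore meets $\M$ exactly once, and $1\le\norm p\le8/7$ on $\M$. The polyhedron $\M$ is a realisation of the barycentric subdivision of $K$.

For $w\in C$ and $p\in\M$ define
\[
  \alpha(w,p)=\max_v\,(p_v-w_v)_+,\qquad
  \beta(w,p)=\max_v\,(p_v+w_v)-2L(w).
\]
For $c,p\in\M$, we let $\delta(c,p)$ be the number $r\in[0,1)$ such that
\begin{equation}\label{eq:delta}
  \alpha(w,p)=\beta(w,p)\qquad\text{for}\quad w=\frac{c}{1-r}.
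\end{equation}
We will see that there is exactly one such number.

\begin{definition}
List the nonzero coordinates of a point $p\in\M$, followed by a single $0$. A \emph{gap} of $p$ is a difference, in either order, of the entries at two different positions of this list. A sample $P$ is \emph{generic} if no nonempty sum of gaps of distinct points of $P$ is zero. It is \emph{sufficient} if for every $v\in V$ there is a $p\in P$ with $p_v>p_u$ for all $u\ne v$.
\end{definition}

Sufficiency only asks that $P$ meet $|V|$ fixed nonempty open sets, so it holds for all $\epsilon$-dense samples once $\epsilon$ is small.

Over a maximal simplex of $K$, the set $\M$ consists of pieces of the hyperplanes $p_v-\eta\sum_u p_u=1$. The coefficients of this equation are all nonzero and have nonzero sum, so no gap is constant on such a piece. Hence the generic $n$-tuples contain an open dense subset of $\M^n$, which has full measure for Lebesgue measure on the maximal simplices.

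\begin{theorem}\label{thm:exist}
Equation~\eqref{eq:delta} defines a Lipschitz distance function on $\M$, with
\begin{equation}\label{eq:compare}
  \tfrac\eta4\norm{c-p}\le\delta(c,p)\le4\norm{c-p}.
\end{equation}
For every generic sufficient sample $P$, the complex $\Del_\delta(P)$ is piecewise linearly homeomorphic to $K$.

Furthermore, for every $\zeta>0$ there is a homeomorphism $H\colon|\Del_\delta(P)|\to\M$ that maps each simplex into the $\zeta$-neighbourhood of the union of the Voronoi cells of its vertices. If $\M$ is a manifold without boundary, we may also require that $H(p)=p$ for all $p\in P$.
\end{theorem}

The tolerance described in the previous section takes the following form. For $\rho\subset V$, let $p^\rho$ be the largest of $0$ and the numbers $p_v$ with $v\notin\rho$.

\begin{lemma}\label{lem:signs}
Let $P$ be generic. For $\rho\subset V$ and $T\ge1$, consider the following affine functions of $(\ell_v)_{v\in\rho}$:
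\begin{equation}\label{eq:system}
  a_pe^{Tp^\rho}+\sum_{v\in\rho\cap\supp p}a_{pv}e^{Tp_v}\ell_v\quad(p\in P),
  \qquad\qquad 1-\ell_v\quad(v\in\rho),
\end{equation}
where the \emph{multipliers} $a_p$, $a_{pv}$ lie in $[1/(m+4),\,m+4]$. There is a $T_0$, depending only on $P$, such that for $T\ge T_0$:
\begin{enumerate}
\item[(a)] a minor of the coefficient matrix (which includes the constant column) is nonzero whenever its expansion has a nonzero term;
\item[(b)] the set of sign patterns in $\{-,0,+\}$ attained by the functions~\eqref{eq:system} depends neither on $T$ nor on the multipliers.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero term of a minor is a matching of its rows with its columns. It has the form $\pm ae^{Ts}$, where $a$ lies between two positive constants.

Two different matchings must differ in a row indexed by $P$. Indeed, the bipartite graph of the nonzero entries in the rows $1-\ell_v$ has no cycle. The exponents in the row of $p$ come from different positions of the list of $p$. So the values of $s$ for the two matchings differ by a nonempty sum of gaps of distinct points, which is not zero. For large $T$ one term dominates all the others. This proves (a), and shows that the sign of every minor is independent of $T$ and of the multipliers.

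Now append the constant function $1$ and homogenise. The resulting matrix has full column rank, and the signs of its maximal minors are again fixed. These signs determine the sign patterns of the vectors in the column space: the chirotope of an oriented matroid determines its covectors~\cite[Ch.~3]{BLSWZ99}. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We first check the properties of $\delta$. We then build a polyhedral model of the Voronoi diagram, show that its nerve is a triangulation, and identify this nerve with $\Del_\delta(P)$.

\step{The distance function.}
At most $m+1$ indices satisfy $p_v>w_v$. Hence, for $w\in C$ and $p\in\M$,
\begin{equation}\label{eq:key}
  L(p)-L(w)\le\tfrac18\alpha(w,p)-\eta\sum_v(w_v-p_v)_+.
\end{equation}
Fix $c,p\in\M$, and consider
\[
  \psi(t)=t\,(\alpha-\beta)(c/t,p)
  =\max_v\,(tp_v-c_v)_+-\max_v\,(tp_v+c_v)+2t+2\eta\sum_vc_v.
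\]
This is a piecewise linear function of $t\ge0$ with slopes in $[\frac12,4]$, and $\psi(0)<0$. Since $\norm c=L(c)$ and $\norm p=L(p)$, we have
\[
  -\norm{c-p}\le\beta(c,p)\le L(p)-L(c).
\]
Together with~\eqref{eq:key} this gives $\eta\norm{c-p}\le\psi(1)\le2\norm{c-p}$. So $\psi$ has a unique zero, which lies in $(0,1]$ and equals $1-\delta(c,p)$, and~\eqref{eq:compare} follows. The zero is Lipschitz in $(c,p)$, because $\psi$ is Lipschitz in $(c,p)$ for $t\le1$ and has slope at least $\frac12$.

For any $r<1$ and $w=c/(1-r)$, the number $\alpha(w,p)-\beta(w,p)$ has the sign of $\delta(c,p)-r$. For $w=0$ it is positive. Thus a nonempty $\tau\subset P$ is a Delaunay simplex if and only if some $w\in C$ satisfies
\begin{equation}\label{eq:empty}
  \alpha(w,p)\ge\beta(w,p)\quad\text{for all }p\in P,
  \quad\text{with equality for }p\in\tau.
\end{equation}
The radial projection of such a $w$ to $\M$ lies in $\Vor(p)$ for every $p\in\tau$.

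Let $\beta'\le\beta$ be defined like $\beta$, but with the maximum taken over $v\in\supp p$ only. Condition~\eqref{eq:empty} is unchanged if $\beta$ is replaced by $\beta'$. To see this, suppose that $\alpha\ge\beta'$ on $P$. Given $v$, take $p\in P$ whose strictly largest coordinate is $p_v$. If $w_v\ge2L(w)$, then $\beta'(w,p)\ge p_v>\alpha(w,p)$, which is excluded. So $w_v<2L(w)$ for all $v$. The terms omitted from $\beta'$ are therefore negative, whereas $\alpha\ge0$.

\step{A polyhedral model.}
Let $T$ be large, let $\one=(1,\dots,1)\in\R^V$, and define
\[
  G_p(\ell)=1+\sum_{v\in\supp p}e^{Tp_v}\ell_v,\qquad
  E=\{\ell\in\one-C\mid G_p(\ell)\ge0\text{ for all }p\in P\}.
\]
The \emph{carrier} of $\ell\in E$ is the set $\{v\mid\ell_v<1\}$. Applying $G_p\ge0$ to a point whose strictly largest coordinate is $p_v$, and using $\ell_u\le1$ for the other coordinates, we find that for large $T$
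\begin{equation}\label{eq:half}
  \ell_v\ge-\tfrac12\qquad\text{for all }\ell\in E\text{ and }v\in V.
\end{equation}
In particular $E$ is compact. For nonempty $\tau\subset P$ put
\[
  F_\tau=\{\ell\in E\mid G_p(\ell)=0\text{ for }p\in\tau\},\qquad
  \partial F_\tau=\bigcup_{\tau'\supsetneq\tau}F_{\tau'},\qquad
  \Sigma=\bigcup_{p\in P}F_{\{p\}}.
\]
Let $N$ be the simplicial complex of those $\tau$ for which $F_\tau\ne\emptyset$.

If we set $\ell_v=1$ outside a simplex $\rho$ of $K$, the functions $G_p$ take the form~\eqref{eq:system}, with $a_p\in[1,m+2]$ and $a_{pv}=1$. By Lemma~\ref{lem:signs}(b), the complex $N$ does not depend on $T$.

Since $G_p(\one)>0$ for all $p$, the polyhedron $E$ is a neighbourhood of $\one$ in $\one-C$, and it is the cone on $\Sigma$ with apex $\one$. Thus $\Sigma$ is a link of the apex of $\one-C$. It follows that $\Sigma$ is piecewise linearly homeomorphic to $K$.

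\step{Each face is a cone.}
Let $\tau\in N$. We claim that among the carriers of the points of $F_\tau$ there is one that is contained in all the others.

Take $\ell,\ell'\in F_\tau$, and let $\rho$ be the intersection of their carriers. The midpoint $\ell''$ need not belong to $\one-C$. However, it satisfies $\ell''\le\one$ and $G_p(\ell'')\ge0$, with equality for $p\in\tau$. For $v\notin\rho$ one of $\ell_v,\ell'_v$ equals $1$, so $\ell''_v\in[\frac14,1]$ by~\eqref{eq:half}. Freezing these coordinates turns the $G_p$ into a system~\eqref{eq:system} with $a_p\in[\frac14,m+2]$. By Lemma~\ref{lem:signs}(b), the same sign pattern is attained when the frozen coordinates are all replaced by $1$. We obtain a point of $F_\tau$ whose carrier is contained in $\rho$. The claim follows.

Now let $\rho$ be this least carrier, and let $\ell\in F_\tau$ have carrier $\rho$. The functions $G_p$ that vanish at $\ell$ have independent linear parts in the variables indexed by $\rho$. For if not, take a largest nonzero minor of their linear parts (possibly the empty one), and add to it one more of these rows and the constant column. The constant column has no zero entry, so the new minor is nonzero by Lemma~\ref{lem:signs}(a). The functions would then have no common zero.

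We can therefore move $\ell$ slightly, to a point $x_\tau\in F_\tau$ with carrier $\rho$ and with $G_q(x_\tau)>0$ for every $q\notin\tau$.

Let $y\in F_\tau\setminus\{x_\tau\}$. The carrier of $y$ contains $\rho$, so the segment $[x_\tau,y]$ lies in $F_\tau$, and it can meet $\partial F_\tau$ only at $y$. If $y\notin\partial F_\tau$, the segment can be prolonged within $F_\tau$. If $y\in\partial F_\tau$, it cannot. By compactness, $F_\tau$ is the cone on $\partial F_\tau$ with apex $x_\tau$. This includes the case of a single point, with $\partial F_\tau$ empty.

We conclude as in the closed ball theorem of Edelsbrunner and Shah~\cite{ES97}. Let $h\colon|N|\to\R^V$ send the barycentre of each $\tau$ to $x_\tau$, and be linear on the barycentric subdivision. The \emph{dual cone} of $\tau$ is the subcomplex spanned by the barycentres of the simplices containing $\tau$. The sets $F_\tau\setminus\partial F_\tau$ partition $\Sigma$. By downward induction on $|\tau|$, the map $h$ takes the dual cone of $\tau$ bijectively to $F_\tau$, and its base to $\partial F_\tau$. Hence $h\colon|N|\to\Sigma$ is a piecewise linear homeomorphism.

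\step{Every Delaunay simplex belongs to $N$.}
Let $w$ satisfy~\eqref{eq:empty} with $\beta'$ in place of $\beta$, and write $L=L(w)$. Define a point $\ell\in\one-C$ by
\[
  \ell_v=e^{-Tw_v}\quad\text{if }w_v<L,\qquad
  \ell_v=-e^{T(w_v-2L)}\quad\text{if }w_v\ge L.
\]
For $p\in P$, write $G_p(\ell)=G_p^+-G_p^-$ by separating the positive and the negative terms, and put $\alpha=\alpha(w,p)$.

If $\alpha>0$, an index $v$ attaining it satisfies $w_v<L$, since otherwise~\eqref{eq:key} would give $\alpha=p_v-w_v\le L(p)-L\le\alpha/8$. Consequently
\[
  e^{T\alpha}\le G_p^+\le(m+2)e^{T\alpha},\qquad G_p^-\le(m+1)e^{T\alpha}.
\]
If $p\in\tau$, an index $v$ attaining $\beta'=\alpha$ satisfies $w_v\ge L$, since otherwise $p_v-w_v>p_v+w_v-2L=\alpha$. In this case, then, we also have $G_p^-\ge e^{T\alpha}$.

Multiply the negative terms of $G_p$ by $G_p^+/G_p^-$ if $p\in\tau$, and by $1/(m+1)$ otherwise. This gives a system~\eqref{eq:system}, with $\rho=\supp w$, whose functions are nonnegative at $\ell$ and vanish there for $p\in\tau$. By Lemma~\ref{lem:signs}(b), $F_\tau\ne\emptyset$.

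\step{Every simplex of $N$ is Delaunay.}
Let $W=\{w\in C\mid\norm w\le2L(w)\}$. On $W$ we have $\norm w\le8/3$ and $L\le4/3$. Define $\Phi$ on $W$ by
\[
  \Phi(w)_v=\frac{\sinh T(L-w_v)}{\sinh TL}
  =\frac{e^{-Tw_v}-e^{T(w_v-2L)}}{1-e^{-2TL}},\qquad L=L(w).
\]
This map is a homeomorphism from $W$ onto $(\one-C)\cap[-1,1]^V$, a set which contains $E$. Indeed, given $\ell$ in that set and $\theta\ge1$, put
\[
  \omega_v(\theta)=\theta-T^{-1}\arsinh(\ell_v\sinh T\theta)\in[0,2\theta].
\]
Then $\Phi(w)=\ell$ exactly when $w=\omega(\theta)$ and $\theta=L(\omega(\theta))$. At most $m+1$ of the $\omega_v$ are nonzero, and their derivatives lie in $[0,2]$. So $\theta\mapsto L(\omega(\theta))$ is a contraction of $[1,\infty)$, and there is exactly one solution.

We have
\[
  (1-e^{-2TL})\,G_p(\Phi(w))
  =\Bigl[1-e^{-2TL}+\sum_{v\in\supp p}e^{T(p_v-w_v)}\Bigr]
  -\Bigl[\sum_{v\in\supp p}e^{T(p_v+w_v-2L)}\Bigr].
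\]
As $T\to\infty$, the logarithms of the two brackets, divided by $T$, converge uniformly on $W$ to $\alpha(w,p)$ and $\beta'(w,p)$. Hence every limit point of the sets $\Phi^{-1}(F_\tau)$, as $T\to\infty$, satisfies~\eqref{eq:empty}. If $\tau\in N$, such a limit point exists by compactness. This proves that $N=\Del_\delta(P)$, and so $\Del_\delta(P)$ is piecewise linearly homeomorphic to $K$.

\step{The homeomorphism $H$.}
If $w_v>0$, then $\Phi(w)_v$ decreases strictly as $w$ moves outwards along a ray in $W$. Its derivative is a positive multiple of
\[
  (L-1)\frac{\sinh Tw_v}{\sinh TL}-w_v\cosh T(L-w_v).
\]
For $w_v\le L$ the fraction is at most $w_v/L$. For $w_v>L$ it is at most $(1+\coth TL)\cosh T(L-w_v)$, and $(L-1)(1+\coth TL)\le1<w_v$. In both cases the derivative is negative.

Along a ray, each $G_p\circ\Phi$ is thus either strictly decreasing or a positive constant. Where the ray leaves $W$, some coordinate of $\Phi$ equals $-1$, so by~\eqref{eq:half} its image has already left $E$. Each ray therefore meets $\Phi^{-1}(\Sigma)$ exactly once. If $\pi$ denotes radial projection to $\M$, then $H=\pi\circ\Phi^{-1}\circ h$ is a homeomorphism from $|N|$ to $\M$.

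The map $H$ takes the dual cone of the vertex $p$ to $V_p=\pi(\Phi^{-1}(F_{\{p\}}))$. By the previous step, for large $T$ this set lies in any prescribed neighbourhood of $\Vor(p)$. A simplex is covered by the dual cones of its vertices, which gives the asserted control.

Finally, $p\notin\Vor(q)$ for $q\ne p$. So for large $T$ the open set $U_p=\M\setminus\bigcup_{q\ne p}V_q$ contains $p$ as well as $H(p)$. The sets $U_p$ are disjoint, and they are connected because they are homeomorphic to open cones. If $\M$ is a manifold without boundary, there is a homeomorphism with compact support in $U_p$ that takes $H(p)$ to $p$. We compose $H$ with these.
\end{proof}

\begin{corollary}\label{cor:riem}
Let $\M$ be a closed connected Riemannian manifold with geodesic distance $d$. There are constants $A,\epsilon_0>0$ and a Lipschitz distance function $\delta$, with $A^{-1}d\le\delta\le Ad$, that has the following property. For every $n$ there is a closed null set in $\M^n$ such that, for every $\epsilon$-dense sample $P$ of $n$ points outside this set, with $\epsilon\le\epsilon_0$, there is a homeomorphism $|\Del_\delta(P)|\to\M$ that fixes $P$ and maps each simplex to a set of diameter at most $A\epsilon$.
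\end{corollary}

\begin{proof}
A smooth triangulation~\cite{Whi40} identifies $\M$ with a polyhedron as above by a bi-Lipschitz map. By~\eqref{eq:compare}, the Voronoi cells of an $\epsilon$-dense sample have diameter $O(\epsilon)$. The cells of the vertices of a Delaunay simplex have a common point. Apply Theorem~\ref{thm:exist} with $\zeta=\epsilon$.
\end{proof}

\section{A topological obstruction for smooth distance functions}

From now on $\M$ is a closed connected smooth $m$-manifold, and $d$ is an auxiliary Riemannian distance. An \emph{ovaloid} is the boundary of a convex body that is smooth and has definite second fundamental form.

\begin{definition}
A distance function $\delta$ is \emph{regular} if there is an $r_0>0$ such that, on the set where $0<\delta<r_0$, it is smooth with $d_x\delta\ne0$ and $d_p\delta\ne0$, and for $0<r<r_0$:
\begin{enumerate}
\item[(i)] for each $x$, the map $p\mapsto d_x\delta(x,p)$ is a diffeomorphism from $\{p\mid\delta(x,p)=r\}$ onto an ovaloid surrounding the origin of $T_x^*\M$;
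\item[(ii)] the same holds with the roles of $x$ and $p$ exchanged.
\end{enumerate}
\end{definition}

The distance of a Riemannian metric, or of a smooth strongly convex Finsler metric, is regular, by the first variation formula. So is every distance function that is smooth near the diagonal and has positive definite Hessian $2g$ transverse to it. Indeed, in coordinates with $p=x+\sqrt r\,z$, the functions $\delta/r$ and $d_x\delta/\sqrt r$ converge smoothly to $g(z,z)$ and $-2g(z,\cdot)$ as $r\to0$. This covers the squared ambient distance on a submanifold of Euclidean space. It also covers, for smooth metric fields on a torus, the squares of the anisotropic distances used in~\cite{LS03,DW05,CG12}.

\begin{definition}
A distance function is \emph{locally Bregman} if every point lies in a chart, with convex image $U\subset\R^m$, on which there is a smooth function $f$ with positive definite Hessian such that every sufficiently small ball with closure in $U$ has the form $\{f<a\}$ for an affine function $a$.
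\end{definition}

The relatively compact sets $\{f<a\}$ are balls of the Bregman divergence $f(p)-f(x)-df_x(p-x)$. We do not ask that the centres or the radii agree with those given by $\delta$.

\begin{theorem}\label{thm:rigid}
Let $m\ge3$, and let $\delta$ be a regular distance function on $\M$. Then $\delta$ has the Delaunay property if and only if it is locally Bregman. If it is not locally Bregman, then for every $\epsilon>0$ there is a nonempty open set of $\epsilon$-dense samples in which some $(m-1)$-simplex is a face of three Delaunay $m$-simplices.

Furthermore, if $\delta$ has the Delaunay property, then the universal cover of $\M$ has an immersion in $\Sph^{m+1}$ with definite second fundamental form, equivariant under a projective action of $\pi_1(\M)$. In particular, the rational Pontryagin classes of $\M$ vanish, and if $\pi_1(\M)$ is finite, then $\M$ is diffeomorphic to a spherical space form.
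\end{theorem}

\begin{proof}
Suppose that, for some $\epsilon$, there is no open set of samples as in the statement. This is the case if $\delta$ has the Delaunay property, because in a triangulated closed $m$-manifold each $(m-1)$-simplex has exactly two cofaces. We construct the immersion and show that $\delta$ is locally Bregman. The converse is proved last.

Decrease $r_0$ so that $\delta(x,p)<r_0$ forces $d(x,p)$ to be much smaller than $\epsilon$ and than the injectivity radius. Let $\B=\M\times(0,r_0)$ be the space of balls. For $b=(x,r)\in\B$, write $S_b$ for its sphere, and put
\[
  \phi_p(b)=\delta(x,p)-r,\qquad Z_p=\{b\in\B\mid\phi_p(b)=0\}.
\]
By (ii), $Z_p$ is a connected hypersurface in $\B$.

Fix $b$. By (i), the covectors $\xi_p=d\phi_p(b)$, for $p\in S_b$, form an ovaloid in the affine hyperplane $\xi(\partial_r)=-1$ of $T_b^*\B$. Call a subspace of $T_b\B$, or a nonzero vector, \emph{secant} if it is annihilated by a covector strictly inside this ovaloid. This is an open condition, and the secant lines form a connected set. If $\Pi$ is secant and $\dim\Pi\le m-1$, then the annihilator of $\Pi$ is spanned by the $\xi_p$ that it contains. Since $m\ge3$, this applies to lines and to planes.

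\step{A second order identity.}
Work in local coordinates on $\B$, and let $v$ be a secant vector at $b$. Put $S_{b,v}=\{p\in S_b\mid\xi_p(v)=0\}$. We claim that there is a vector $\Gamma(v)$ such that
\begin{equation}\label{eq:spray}
  D^2\phi_p(v,v)+\xi_p(\Gamma(v))=0\qquad\text{for all }p\in S_{b,v}.
\end{equation}

Choose $\tau=\{p_1,\dots,p_m\}\subset S_{b,v}$ with independent covectors. Near $b$, the balls whose spheres contain $\tau$ form a curve $\gamma(s)$, with $\gamma(0)=b$ and $\gamma'(0)=v$. Write $g_p(s)=\phi_p(\gamma(s))$. For any other $p_0\in S_{b,v}$ we have $g_{p_0}(0)=g_{p_0}'(0)=0$.

Suppose that $g_{p_0}''(0)>0$. Fix an $\epsilon$-dense sample $P'$ disjoint from the closed ball $b$. It is also disjoint from all nearby closed balls. As $v$ is secant, there are $q_+,q_-\in S_b$ with $g_{q_+}'(0)<0<g_{q_-}'(0)$. Move these two points slightly out of the ball. Then $g_{q_+}$ and $g_{q_-}$ have simple zeros at small values $s_+>0$ and $s_-<0$, where $g_{p_0}$ is positive. Next move $p_0$ into the ball by a much smaller amount. Then $g_{p_0}$ acquires a simple zero $s_0\in(s_-,s_+)$, and remains positive at $s_\pm$.

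In the sample $P'\cup\tau\cup\{p_0,q_+,q_-\}$, the balls $\gamma(s_-)$, $\gamma(s_0)$ and $\gamma(s_+)$ circumscribe three different $m$-simplices containing $\tau$. Each ball is a nondegenerate solution of its $m+1$ equations, and all other sample points are strictly outside it. The three simplices therefore persist under small perturbations of the sample, contrary to our assumption. Thus $g_{p_0}''(0)\le0$.

Now let $\sum_{i=0}^m a_i\xi_{p_i}=0$ be the linear relation among the $m+1$ covectors, and assume that no $a_i$ vanishes. This holds for a dense set of $p_0\in S_{b,v}$, since the covectors of $S_{b,v}$ form an ovaloid of dimension $m-2\ge1$. We have
\[
  a_0\,g_{p_0}''(0)=\sum_i a_i\,g_{p_i}''(0)=\sum_i a_i\,D^2\phi_{p_i}(v,v)=:k,
\]
so $k/a_0\le0$. Any $m$ of the covectors are independent, so by symmetry $k/a_i\le0$ for every $i$. Evaluating the relation on $\partial_r$ gives $\sum a_i=0$, so the $a_i$ have both signs. Hence $k=0$. By continuity, \eqref{eq:spray} holds with $\Gamma(v)=\gamma''(0)$.

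The vector $\Gamma(v)$ is unique modulo $v$. Locally it can be chosen to depend smoothly on $(b,v)$, because the points $p_1,\dots,p_m$ can.

\step{The identity comes from a connection.}
Fix $b$. Near a given secant vector, use linear coordinates in which $v=(1,y)$ with $y\in\R^m$, and normalise $\Gamma(v)=(0,J(y))$. For a nonempty open set of $z\in\R^m$, the plane $\Pi$ spanned by $(1,y)$ and $(0,z)$ is secant. By~\eqref{eq:spray}, the restriction of $\Gamma$ to $\Pi$ is quadratic modulo $\Pi$. Therefore $D^3J(y)(z,z,z)$ is parallel to $z$. This is a polynomial condition, so it holds for all $z$, and
\[
  D^3J(y)(z,z,z)=Q_y(z)\,z
\]
for a quadratic form $Q_y$.

Differentiating in $y$ shows that $D^4J(z',z,z,z)$ is parallel to $z$ for every $z'$. In particular $D^4J(z,z,z,z)=\mu(z)z$ for a cubic form $\mu$. Differentiating this in $z$ gives
\[
  4D^4J(z',z,z,z)=d\mu_z(z')\,z+\mu(z)\,z'.
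\]
Taking $z'$ independent of $z$, we get $\mu=0$. Hence $J(y)=J_2(y)+\frac16Q(y)y$, where $J_2$ is a polynomial of degree at most two and $Q$ is a fixed quadratic form. Modulo $v$, then, $\Gamma(v)$ equals $(-\frac16Q(y),J_2(y))$, which extends to a homogeneous quadratic map of $v$.

It follows that $v\wedge\Gamma(v)$ is locally a polynomial. As the secant lines form a connected set, it is a single polynomial $v\wedge\Gamma_b(v,v)$, with $\Gamma_b$ symmetric and bilinear. The map $\Gamma_b(v,v)$ is unique up to adding $\chi(v)v$ with $\chi$ linear, and its trace-free representative depends smoothly on $b$.

Take $-\Gamma_b$ as the Christoffel symbols of a torsion-free connection. The secant vectors are dense in each $\ker\xi_p$, so~\eqref{eq:spray} says that every $Z_p$ is totally geodesic. By the uniqueness just noted, the connections obtained in different charts are projectively equivalent.

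\step{The connection is projectively flat.}
Let $R$ be its curvature tensor. A secant plane is an intersection of tangent spaces of totally geodesic hypersurfaces $Z_p$. So $R(X,Y)Y$ lies in the span of $X$ and $Y$ when this span is a secant plane. Being polynomial, this condition holds for all $X$ and $Y$.

The map $X\mapsto R(X,Y)Y$ therefore acts on $T_b\B/\R Y$ as a scalar $e(Y)$. Taking the trace shows that $e$ is a quadratic form. Then $R(X,Y)Y=e(Y)X+e'(X,Y)Y$ with $e'$ bilinear. By polarisation and the first Bianchi identity, $R(X,Y)Y'$ is a combination of $X$, $Y$ and $Y'$ with bilinear coefficients. In other words the trace-free part of $R$, the projective Weyl tensor, is zero. By Weyl's theorem~\cite{Wey21}, in dimension at least three this implies that there are local coordinates in which the geodesics are straight lines, and that the changes between such coordinates are projective.

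\step{The convex immersion.}
Pass to the universal cover $\widetilde\M$, to which the small balls and the hypersurfaces $Z_p$ lift. The flat projective structure has a developing map
\[
  \Delta\colon\widetilde\M\times(0,r_0)\to\Sph^{m+1}.
\]
It is a local diffeomorphism, equivariant under a representation of $\pi_1(\M)$ by matrices of determinant $\pm1$. It maps the connected totally geodesic hypersurface $Z_p$ into a great sphere. Let $\lambda(p)\in\Sph^{m+1}$ be the pole of this great sphere on the side where $\phi_p$ increases. Then $\lambda$ is smooth, and equivariant under the dual representation.

The differential of $\Delta$ identifies $T_b^*\B$ with $\Delta(b)^\perp\subset\R^{m+2}$, and for $p\in S_b$ it identifies $\xi_p$ with a positive multiple of $\lambda(p)$. Thus $\lambda$ embeds $S_b$ as an ovaloid in the great sphere of $\Delta(b)^\perp$.

By (ii), a nonzero $X\in T_p\widetilde\M$ is tangent to a sphere $S_b$ of each radius. In particular $d\lambda(X)\ne0$, and $\lambda$ is an immersion. Let $\nu$ be its unit normal at $p$. The set $\Delta^{-1}(\pm\nu)$ is countable, so we may choose this sphere with $\Delta(b)\ne\pm\nu$. Then $\langle\nu,\cdot\rangle$ is a nonzero linear form on $\Delta(b)^\perp$ whose kernel is tangent to the ovaloid at $\lambda(p)$. Its second derivative along the ovaloid in the direction $X$ is therefore nonzero. This derivative is the value at $(X,X)$ of the second fundamental form of $\lambda$, which is consequently definite.

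In a suitable affine chart of $\Sph^{m+1}$, the immersion is locally the graph of a function $f$ with positive definite Hessian on a convex open set $U\subset\R^m$. A small sphere $S_b\subset U$ is mapped into a hyperplane. This hyperplane is not vertical, because a closed $(m-1)$-manifold does not embed in $\R^{m-1}$. So $f=a$ on $S_b$ for an affine function $a$, and $f<a$ in the region enclosed by $S_b$. The set $\{f<a\}$ is convex and misses $S_b$, so it equals this region, which is the ball $b$. Thus $\delta$ is locally Bregman.

\step{Topological consequences.}
The representation acting on $\lambda$ defines a flat vector bundle of rank $m+2$ on $\M$. It is filtered by the span of $\lambda$, and by the span of $\lambda$ and its first derivatives. The successive quotients are a trivial line bundle, a copy of $T\M$, and a line bundle oriented by the second fundamental form. So $T\M\oplus\R^2$ admits a flat connection, and the rational Pontryagin classes vanish.

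If $\pi_1(\M)$ is finite, then $\widetilde\M$ is compact. By a theorem of do Carmo and Warner~\cite{dCW70}, a closed connected orientable hypersurface immersed in $\Sph^{m+1}$, $m\ge2$, with definite second fundamental form is embedded, and bounds a convex body in an open hemisphere. The finite group preserves the cone over this body. By averaging, it preserves an inner product and fixes a vector $o$ in the interior of the cone. Projecting $\lambda(p)$ orthogonally to $o^\perp$ and normalising gives a diffeomorphism $\widetilde\M\to\Sph^m$ under which the deck transformations are orthogonal. So $\M$ is a spherical space form.

\step{The converse.}
Let $\delta$ be regular and locally Bregman, and work in one of the charts. Each small ball $b$ is a Bregman ball $\{f<a\}$; let $\kappa(b)$ be its Bregman centre and radius. The map $\kappa$ is smooth, since $a$ is determined by $m+1$ affinely independent points of $S_b$. If its differential kills $v$, then the sphere is stationary to first order in the direction $v$. This means that $\xi_p(v)=0$ for all $p\in S_b$, and so $v=0$. Thus $\kappa$ is a local diffeomorphism. It extends continuously, by the identity, to radius zero.

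Let $U'$ be a relatively compact convex open subset of $U$, and let $r'$ be small. Over $U'\times(0,r')$ the map $\kappa$ is proper: the centre of $b$ lies in $b$, and the radius of $b$ tends to zero exactly when its diameter does. So $\kappa$ is a trivial covering there. For $x\in U'$, every sheet accumulates at $(x,0)$. The balls near $(x,0)$ form a connected set that is mapped into $U'\times(0,r')$, so there is exactly one sheet. Thus $\kappa$ identifies the small balls of $\delta$ homeomorphically with the small Bregman balls.

Cover $\M$ by finitely many such sets $U'$, and let $P$ be sufficiently dense. Perturb $P$ so that in each chart both its points and their lifts to the graph of $f$ are in general position. Through $\kappa$, a nonempty Voronoi face $\bigcap_{p\in\tau}\Vor(p)$ is homeomorphic to the convex set of affine functions $a$ with $a\le f$ on $P\cap U$ and $a=f$ on $\tau$. Here all these functions describe small balls, because their set is connected and density excludes empty balls of intermediate size.

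Each Voronoi face is therefore homeomorphic to a compact convex polytope. By general position, its boundary is the union of the faces of the simplices properly containing $\tau$. Coning inductively, as in the proof of Theorem~\ref{thm:exist}, gives a homeomorphism $|\Del_\delta(P)|\to\M$.
\end{proof}

\section{Discussion}

We have seen that sampling density alone can guarantee a Delaunay triangulation on every closed smooth manifold, but that in general the distance function cannot be regular. For closed connected topological manifolds Theorem~\ref{thm:exist} is best possible: a distance function with the Delaunay property exists exactly when the manifold can be triangulated at all. For singular polyhedra, the Delaunay complex recovers the homeomorphism type even if no sample point lies on the singular set.

The function~\eqref{eq:delta} is fixed before the sample is chosen. Points can be inserted or deleted freely, as long as the sample stays generic and sufficient, and the complex changes only near the point concerned. In particular, $n$ independent uniform points on a closed Riemannian manifold of any dimension give a triangulation, except with probability exponentially small in $n$.

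The construction has limitations. It starts from one triangulation of the manifold, which may be coarse. The simplices it produces are small, but they are not geodesic, and we make no claim about their shape. The triangle inequality, on the other hand, costs little. Since $\delta$ is Lipschitz and satisfies~\eqref{eq:compare}, there is an $A\ge1$ with $\delta(x,z)\le s+At$, where $s\ge t$ are the two numbers $\delta(x,y)$ and $\delta(y,z)$. Hence $\delta^{1/A}$, which has the same balls, satisfies the triangle inequality. We do not know whether a symmetric distance function with the Delaunay property exists on every closed smooth manifold.

\end{document}
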